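\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\br}{\mathbf{r}}

\title{Large Decomposition Numbers for Type $A$ Webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound from below the composition multiplicities of cell modules for type $A$ webs, and so the decomposition numbers of symmetric groups. The bounds hold in every positive characteristic $p$ and are uniform in the number of rows.

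Let $\delta=\log 2/\log 2p$. We show that the trivial module of $\mathfrak S_n$ occurs at least $\exp(cn^{\delta})$ times in a Specht module with $O(\log n)$ rows. For $N$ rows, with $N$ between the orders $\log n$ and $\sqrt n$, we obtain multiplicities $\exp(N^{2-2\delta}n^{\delta})$, up to logarithmic factors in the exponent. In characteristic two this is $\exp(N\sqrt n)$.

The proof iterates an inequality between values of tilting characters at roots of unity of consecutive $p$-power orders. We finish by showing that the largest decomposition number in blocks of weight at most $w$ is $\exp(w^{1+o(1)})$.

\vspace{1em}\noindent\textbf{Key words:} Webs, cell modules, tilting modules, decomposition numbers, symmetric groups
\end{abstract}

\maketitle

\section{Introduction}

The category of type $A$ webs is defined over the integers and is cellular~\cite{El}. Martin and Spencer~\cite{MS} computed the Gram determinants of its cell modules and proved Elias' formula for the intersection forms that enter them. Their motivation was the modular theory: the determinant decides whether the cellular form degenerates in characteristic $p$.

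Once the form degenerates, one wants to know how the cell module breaks up. This question contains the decomposition number problem for symmetric groups. Indeed, the cell modules attached to the $n$-th tensor power of the natural representation of $\GL_N$ have the composition factors of the Specht modules $S^\lambda$, where $\lambda$ is a partition of $n$ with at most $N$ rows. In this paper we ask how large the multiplicities $[S^\lambda:D^\mu]$ can be. Write $d_p(n,N)$ for the largest of them.

\vspace{1em}\noindent
For $N=2$ we are in the Temperley--Lieb category, where every multiplicity is $0$ or $1$~\cite{James} and even the submodule structure is known~\cite{MSS}. For larger $N$ the multiplicities are values of $p$-Kazhdan--Lusztig polynomials~\cite{RW}, but this description does not reveal their size. Lusztig and Williamson~\cite{LW} were led by computer calculations for $\SL_3$ to a conjecture, later amended by Jensen~\cite{Je}, from which they predicted very fast growth.

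Large multiplicities are known to come from characteristic zero. Littlewood--Richardson coefficients occur as decomposition numbers in Rouquier blocks~\cite{CT}. Goertzen, Lacabanne, Tubbenhauer and Vaz have used webs to find Kazhdan--Lusztig coefficients that are exponential in the rank, or in its square~\cite{GLTV1,GLTV2}. A natural yardstick for such numbers is the dimension of the Schur algebra, which bounds every weight multiplicity and every Littlewood--Richardson coefficient for $\GL_N$ in degree $n$. It is
\begin{equation}\label{eq:schur}
\binom{N^2+n-1}{n}\le \big(e(1+x)\big)^{N^2},\qquad\text{where } x=n/N^2 .
\end{equation}

\vspace{1em}\noindent
We show that, in every fixed characteristic, decomposition numbers are far larger than this. Put
\[
\delta=\frac{\log 2}{\log 2p},
\]
so that $\delta=1/2$ when $p=2$. We prove in Theorem~\ref{thm:rows} that
\begin{equation}\label{eq:intro-rows}
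\log d_p(n,N)\ \ge\ c\,N^2\,\frac{x^{\delta}}{(\log x)^2}
\end{equation}
whenever $x\ge x_0$ and $N\ge 2\log_{2p}x+3$. Here $c>0$ and $x_0$ depend only on $p$. Thus the factor $\log x$ in the exponent of \eqref{eq:schur} is replaced by a power of $x$.

The growth is already visible for the trivial module. By Theorem~\ref{thm:column}, for all large $n$ there is a partition $\lambda$ with at most $2\log_{2p}n$ rows such that
\begin{equation}\label{eq:intro-triv}
[S^\lambda:D^{(n)}]\ \ge\ \exp(c\,n^{\delta}).
\end{equation}
The same holds for every simple module whose label has a bounded number of rows. In this range the Schur algebra has dimension only $\exp(O(\log^3n))$.

\vspace{1em}\noindent
We never compute a decomposition number. Instead we estimate the dimension of an indecomposable tilting module $T$, the image of the idempotent that replaces a clasp in characteristic $p$. Let $Z_r$ be the pair of numbers $e^{\pm i\pi/p^r}$. The character of $T$ is non-negative on any list made of such pairs and positive reals. We compare its values using two moves:
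\begin{equation}\label{eq:moves}
(Z_r,1,1)\ \longrightarrow\ (Z_{r+1},Z_{r+1})
\qquad\text{and}\qquad
Z_r\ \Longrightarrow\ (1,1).
\end{equation}
The first loses at most a constant factor. This is special to tilting modules in characteristic $p$, and fails for Weyl modules. The second gains a large factor, by an estimate for Schur polynomials. Since the first move doubles the number of pairs, a single pair $Z_1$ lets us make the second move $2^t$ times using only $2t+2$ variables.

Two of the ingredients have a history. The values at $Z_r$ are the Frobenius--Perron dimensions in the higher Verlinde categories of Benson, Etingof and Ostrik~\cite{BE,BEO} and Coulembier~\cite{Co}, and Newton~\cite{Ne} uses them to study tilting modules in higher rank. For $p=2$, the first move is suggested by the identity $[X_{r+1}]^2=2+[X_r]$ between the generating objects in~\cite{BE}. For odd $p$ we use the semicontinuity of Jordan types along one-parameter subgroups, an idea from the theory of support varieties~\cite{SFB,FPS}.

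We do not prove an upper bound matching \eqref{eq:intro-rows}, and we do not claim that $\delta$ is optimal. Nor do we address the conjecture of~\cite{LW}. When size is measured by the weight of a block, we do obtain nearly matching bounds.

\vspace{1em}\noindent
Section~\ref{sec:tilting} recalls the passage from cell modules to tilting modules and establishes positivity. Sections~\ref{sec:doubling} and~\ref{sec:schur} treat the two moves in \eqref{eq:moves}. Section~\ref{sec:growth} combines them to prove the main theorems, and Section~\ref{sec:weight} deals with blocks of a given weight.

\section{Cell Modules and Tilting Modules}\label{sec:tilting}

Throughout, $\Bbbk$ is an algebraically closed field of characteristic $p>0$. We write $\ell(\mu)$ for the number of rows of a partition $\mu$, and pad partitions with zeros when necessary. Logarithms with no base are natural.

If $\ell(\mu)\le N$, let $\nabla(\mu)$ and $T_N(\mu)$ be the induced module and the indecomposable tilting module of $\GL_N$ with highest weight $\mu$. The character of $\nabla(\mu)$ is the Schur polynomial $s_\mu$. The weights of $T_N(\mu)$ have non-negative entries and are dominated by $\mu$. In particular,
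\begin{equation}\label{eq:dominance}
\text{any $i$ entries of a weight of $T_N(\mu)$ have sum at most }\mu_1+\dots+\mu_i .
\end{equation}

We use the following standard results.
\begin{enumerate}
\item[(T1)] Tensor products of tilting modules are tilting. So are their restrictions to Levi subgroups and to the derived subgroups of these. An indecomposable tilting module for a direct product is an outer tensor product of tilting modules for the factors. See \cite[II.4 and II.E]{Ja}.
\item[(T2)] If $\lambda$ and $\mu$ are partitions of $n$ with at most $N$ rows and $\mu$ is $p$-regular, then $(T_N(\mu):\nabla(\lambda))=[S^\lambda:D^\mu]$. See \cite{Do,Er}.
\item[(T3)] Let $T(c)$ be the indecomposable tilting module of $\SL_2$ with highest weight $c\ge p^s-1$. It is projective for the $s$-th Frobenius kernel. If $c=c_0+p^sc_1$ with $p^s-1\le c_0\le 2p^s-2$, then $T(c)\cong T(c_0)\otimes T(c_1)^{(s)}$, where the superscript is a Frobenius twist. See \cite{Do} and \cite[II.E.8--9]{Ja}.
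\end{enumerate}

\begin{lemma}\label{lem:convert}
Let $\mu$ be a $p$-regular partition of $n$ with $\ell(\mu)\le N$. There is a partition $\lambda$ of $n$ with $\ell(\lambda)\le N$ such that
\[
\log\,[S^\lambda:D^\mu]\ \ge\ \log\dim T_N(\mu)-N^2\log\big(e(1+n/N^2)\big).
\]
\end{lemma}
\begin{proof}
By (T2), $\dim T_N(\mu)=\sum_\lambda[S^\lambda:D^\mu]\dim\nabla(\lambda)$. By Cauchy's identity, $\sum_\lambda(\dim\nabla(\lambda))^2$ is the left side of \eqref{eq:schur}. This also bounds $\sum_\lambda\dim\nabla(\lambda)$.
\end{proof}

\subsection{The Temperley--Lieb case}
For $r\ge1$ let $\zeta_r=e^{i\pi/p^r}$. If $M$ is an $\SL_2$-module with weight spaces $M_h$, set
\[
\dim_r M=\sum_h(\dim M_h)\,\zeta_r^{\,h}.
\]
For the Weyl module $\Delta(c)$ this is a quantum number:
\begin{equation}\label{eq:qnumber}
\dim_r\Delta(c)=\frac{\sin\big((c+1)\pi/p^r\big)}{\sin(\pi/p^r)}.
\end{equation}

Put $q=p^{r-1}$ and let $E_r$ be the divided power $E^{(q)}$. That is, $E_r$ is the coefficient of $z^q$ in the action of $\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$. It raises weights by $2q$ and satisfies $E_r^p=0$, so $M$ has a Jordan basis of weight vectors. As $\zeta_r^{2q}=e^{2\pi i/p}$, a Jordan block of size $p$ contributes zero to $\dim_rM$.

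\begin{lemma}\label{lem:sl2}
If $c\ge p^r-1$, then every Jordan block of $E_r$ on $T(c)$ has size $p$, and $\dim_rT(c)=0$. If $c<p^r-1$, then $\dim_rT(c)>0$.
\end{lemma}
\begin{proof}
The distribution algebra of the $r$-th Frobenius kernel is free over $\Bbbk[E_r]/(E_r^p)$, so the first claim follows from (T3). In the second case, \eqref{eq:qnumber} is positive for each Weyl factor of $T(c)$.
\end{proof}

\subsection{Positive alphabets}
Characters of $\GL_N$ are symmetric, so we may evaluate them on unordered lists of $N$ non-zero complex numbers. We call such lists alphabets, and write $A^{[m]}$ for the list $A$ repeated $m$ times.

\begin{definition}
Let $Z_r=(\zeta_r,\zeta_r^{-1})$ for $r\ge1$, and let $Z_\infty=(1,1)$. We call $r$ the \emph{level} of this pair. An alphabet is \emph{positive} if it is a concatenation of pairs $Z_r$, of any levels, and positive real numbers.
\end{definition}

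\begin{lemma}\label{lem:positive}
Let $T$ be a tilting module for $\GL_N$ and let $A$ be a positive alphabet of length $N-N'$. Then $\ch T(x_1,\dots,x_{N'},A)$ is a combination of characters of tilting modules for $\GL_{N'}$ with non-negative real coefficients.
\end{lemma}
\begin{proof}
Restrict $T$ to the Levi subgroup with one factor $\GL_{N'}$, a factor $\GL_2$ for each pair in $A$, and a factor $\GL_1$ for each other entry. Now apply (T1) and Lemma~\ref{lem:sl2}.
\end{proof}

\section{The Doubling Inequality}\label{sec:doubling}

This section justifies the first move in \eqref{eq:moves}. For odd $p$ we replace character values by Jordan types, which can be deformed.

\begin{definition}
Let $X$ be an operator with $X^p=0$ on a finite-dimensional vector space $M$. Its \emph{excess} is
\[
\exc(X)=\dim\ker X-\tfrac1p\dim M .
\]
A Jordan block of size $s$ contributes $1-s/p$ to the excess.
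\end{definition}

We keep the notation $q=p^{r-1}$.

\begin{lemma}\label{lem:excess}
Suppose that $p$ is odd and let $M$ be a tilting module for $\SL_2$. For the action of $E_r$ on $M$,
\[
p^{-2}\dim_rM\ \le\ \exc(E_r)\ \le\ 3p\,\dim_rM .
\]
\end{lemma}
\begin{proof}
A block of size $p$ contributes zero to both quantities. A smaller block contributes at least $1/p$ to the excess, and at most $p$ in absolute value to $\dim_rM$. This proves the first inequality.

For the second, Lemma~\ref{lem:sl2} reduces us to $M=T(c)$ with $c<p^r-1$. We show that $\dim M\le3p\dim_rM$. Since $\sin\theta\ge\theta/3$ for $0\le\theta\le2\pi/3$, equation \eqref{eq:qnumber} gives $\dim_r\Delta(c')\ge(c'+1)/3$ whenever $c'+1\le2q$. Hence $\dim T(c)\le3\dim_rT(c)$ if $c\le 2q-2$.

Otherwise (T3) gives $T(c)\cong T(c_0)\otimes T(c_1)^{(r-1)}$ with $c_0\le2q-2$ and $c_1\le p-2$. The second factor has dimension $c_1+1<p$, and its value under $\dim_r$ is $\dim_1\Delta(c_1)\ge1$. The claim follows because $\dim_r$ is multiplicative.
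\end{proof}

\begin{lemma}\label{lem:exact}
Let $M$ be a tilting module for $\SL_2$ and let $v\in M_h$.
\begin{enumerate}
\item If $h\le-q$ and $E_rv=0$, then $v\in\im E_r^{p-1}$.
\item If $h\ge q$ and $E_r^{p-1}v=0$, then $v\in\im E_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $M=T(c)$. If $c\ge p^r-1$, both statements follow from Lemma~\ref{lem:sl2}.

If $c<p^r-1$, then by Steinberg's theorem each composition factor has the form $L(c_0)\otimes L(c_1)^{(r-1)}$ with $c_0<q$ and $c_1<p$. On this factor $E_r$ acts as $1\otimes E$, and $E$ has a single Jordan block on $L(c_1)$. So the kernel has weights at least $qc_1-c_0>-q$, and the cokernel has weights at most $c_0-qc_1<q$. Thus $E_r$ is injective on each weight space with $h\le-q$ and maps onto each weight space with $h\ge q$. Both properties are preserved by extensions.
\end{proof}

Perturbing an operator usually shrinks its kernel. The next lemma says that, on a tilting module, a perturbation of large enough weight cannot do so.

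\begin{lemma}\label{lem:deform}
Suppose that $p$ is odd and let $M$ be a tilting module for $\SL_2$. Let $Y$ be an operator on $M$ that commutes with $E_r$, satisfies $Y^p=0$, and raises weights by $p^r$. Then $\exc(E_r)\le\exc(Y)$.
\end{lemma}
\begin{proof}
Write $X=E_r$. Then $(X+Y)^p=X^p+Y^p=0$. As $pq>2q$, the operator $Y$ raises weights by more than $X$ does. We claim that each weight vector $v\in\ker X$ is the lowest weight component of some vector in $\ker(X+Y)$. Let $h$ be the weight of $v$.

If $h\le-q$, Lemma~\ref{lem:exact} gives a weight vector $u$ with $v=X^{p-1}u$. The vector $(X+Y)^{p-1}u$ has the required properties.

Suppose that $h>-q$. Consider vectors $v'$ with lowest component $v$ such that all components of $w=(X+Y)v'$ have weight at least $h+pq$. One such vector is $v$. If $w\neq0$, let $w_0$ be its lowest component. From $(X+Y)^{p-1}w=0$ we get $X^{p-1}w_0=0$. The weight of $w_0$ exceeds $q$, so Lemma~\ref{lem:exact} gives $w_0=Xu$ for a weight vector $u$. The weight of $u$ is at least $h+pq-2q>h$. Thus $v'-u$ still has lowest component $v$, while
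\[
(X+Y)(v'-u)=w-w_0-Yu
\]
involves only weights above that of $w_0$. After finitely many such steps $w=0$. This proves the claim.

Applying the claim to a basis of $\ker X$ consisting of weight vectors shows that $\dim\ker(X+Y)\ge\dim\ker X$. We may replace $Y$ by any scalar multiple, so
\[
\dim\ker(zX+Y)\ \ge\ \dim\ker X\qquad\text{for all }z\in\Bbbk^\times .
\]
This is a closed condition on $z$. It therefore holds at $z=0$.
\end{proof}

\begin{theorem}\label{thm:doubling}
Let $p$ be any prime and put $Q=3p^3$. Let $T$ be a tilting module for $\GL_N$ and let $A$ be a positive alphabet of length $N-4$. Then for every $r\ge1$,
\[
\ch T(Z_r,1,1,A)\ \le\ Q\,\ch T(Z_{r+1},Z_{r+1},A).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:positive} we may assume that $N=4$.

Suppose that $p=2$, and write $\zeta=\zeta_{r+1}$, so that $\zeta^2=\zeta_r$. By restriction to $\GL_2\times\GL_2$ and Lemma~\ref{lem:sl2}, the Laurent polynomial
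\[
F(z)=\ch T(z\zeta,\ z\zeta^{-1},\ z^{-1}\zeta,\ z^{-1}\zeta^{-1})
\]
has non-negative coefficients. Hence
\[
\ch T(Z_r,1,1)=F(\zeta)\le F(1)=\ch T(Z_{r+1},Z_{r+1}).
\]

Now suppose that $p$ is odd. Let $\varphi:\SL_2\to\GL_4$ act on coordinates $1$ and $4$. Let $\psi:\SL_2\to\GL_4$ act diagonally on the pairs of coordinates $(1,2)$ and $(3,4)$. The pullbacks $\varphi^*T$ and $\psi^*T$ are tilting by (T1), and
\[
\dim_r\varphi^*T=\ch T(Z_r,1,1),\qquad \dim_{r+1}\psi^*T=\ch T(Z_{r+1},Z_{r+1}).
\]
In terms of matrix units, the upper unipotent subgroups of $\varphi$ and $\psi$ are
\[
z\mapsto1+z\,e_{14}\qquad\text{and}\qquad z\mapsto1+z\,(e_{12}+e_{34}).
\]
They commute. Conjugation by $\operatorname{diag}(s,1,1,s^{-1})$ multiplies $e_{12}+e_{34}$ by $s$.

Let $X$ be the action of $E_r$ through $\varphi$, and let $Y$ be the action of $E_{r+1}$ through $\psi$. Then $Y$ commutes with $X$, satisfies $Y^p=0$, and raises the weights of $\varphi^*T$ by $p^r$. Lemmas~\ref{lem:excess} and~\ref{lem:deform} give
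\[
\dim_r\varphi^*T\ \le\ p^2\exc(X)\ \le\ p^2\exc(Y)\ \le\ 3p^3\dim_{r+1}\psi^*T. \qedhere
\]
\end{proof}

\begin{example}
The theorem fails for modules that merely have a good filtration. Take $p=2$ and $r=1$. The fourth symmetric power of the natural module has
\[
s_{(4)}(Z_1,1,1)=3\qquad\text{and}\qquad s_{(4)}(Z_2,Z_2)=-1 .
\]
The other Weyl factors of $T_4((4))$ must make up the difference. The multiplicities that we find are forced by many constraints of this kind.
\end{example}

\section{Schur Polynomials}\label{sec:schur}

We turn to the second move in \eqref{eq:moves}. Suppose that the first $m$ rows of $\lambda$ are much longer than the rest, and that $y>1$. Then $s_\lambda(y^{[m]},v_1,\dots,v_{2m})$ behaves like the character of a parabolic Verma module, which has denominator $\prod_j(1-v_j/y)^m$. When $y$ is very close to $1$, this denominator is much smaller at $v_j=1$ than at $v_j=\zeta_r^{\pm1}$. We need a version that tolerates a few rows of intermediate length.

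\begin{lemma}\label{lem:gain}
Let $m\ge1$ be an integer and let $H\ge3$. Put $L=1+\log H$ and $k=\lfloor m/(24L)\rfloor$. Let $0<\tau\le1$ and $y=e^\tau$. Suppose that $\lambda$ is a partition with at most $3m$ rows such that
\[
\lambda_1\le(H-3)m\qquad\text{and}\qquad\tau(\lambda_{m-k}-\lambda_{m+k+1})\ge16mL .
\]
Then for every $r\ge1$,
\[
\big|s_\lambda(y^{[m]},Z_r^{[m]})\big|\ \le\ 6\,(p^r\tau)^{2m^2}\,s_\lambda(y^{[m]},1^{[2m]}).
\]
\end{lemma}
\begin{proof}
Put $B=e^{3mL}=(eH)^{3m}$ and $G=\lambda_{m-k}-\lambda_{m+k+1}$. Since $G\le Hm$, the hypotheses give
\begin{equation}\label{eq:params}
y^G\ge3B^5,\qquad \tau\ge1/H,\qquad B^{8k}\le e^{m^2}.
\end{equation}

\emph{Step 1: Weyl dimensions.} Let $S$ be a set of $s$ non-negative integers. Write $\sigma_S$ for the Schur polynomial in $s$ variables whose alternant has exponent set $S$. Its value at $(1,\dots,1)$ is
\[
W(S)=\frac{\prod_{l>l'\text{ in }S}(l-l')}{0!\,1!\cdots(s-1)!}.
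\]
Adding an element $l$ to $S$ multiplies $W$ by $\prod_{l'\in S}|l-l'|/s!$. Suppose that all the integers involved are at most $Hm$ and that $s<3m$. This factor is at most $(Hm)^s/s!\le H^{3m}e^m\le B$. If $s'$ elements of $S$ lie below $l$, it is at least $s'!\,(s-s')!/s!\ge2^{-s}\ge B^{-1}$. So adding or removing one element changes $W$ by a factor of at most $B$.

\emph{Step 2: Laplace expansion.} Let $\nu$ be a partition with at most $m'+m''$ rows, where $m'\le m$, $m''\le2m$ and $\nu_1\le(H-3)m$. Let $P$ be the set of integers $\nu_i+m'+m''-i$ for $1\le i\le m'+m''$, and let $S_0$ consist of its $m'$ largest elements. Write $\|S\|$ for the sum of the elements of $S$, and put $\nu^+=\nu_1+\dots+\nu_{m'}$.

Expand the alternant of $\nu$ along its first $m'$ variables, divide by the two Vandermonde determinants, and then set those $m'$ variables equal to $y$. The result is
\begin{equation}\label{eq:laplace}
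s_\nu(y^{[m']},v)\prod_{j=1}^{m''}(1-v_j/y)^{m'}
= y^{\nu^+}\sum_{\substack{S\subseteq P\\|S|=m'}}\pm\,y^{\|S\|-\|S_0\|}\,W(S)\,\sigma_{P\setminus S}(v),
\end{equation}
and the sign for $S=S_0$ is positive. Define
\[
\Omega(\nu)=y^{\nu^+}\,W(S_0)\,W(P\setminus S_0).
\]
Suppose that all $|v_j|=1$, so that $|\sigma_{P\setminus S}(v)|\le W(P\setminus S)$. There are at most $(2m^2)^u\le B^u$ sets $S$ with $|S\setminus S_0|=u$. By Step~1, their total contribution to the right side of \eqref{eq:laplace} has absolute value at most
\begin{equation}\label{eq:layer}
\Omega(\nu)\,B^{5u}\max_{|S\setminus S_0|=u}y^{\|S\|-\|S_0\|}.
\end{equation}

\emph{Step 3: the upper bound.} Take $\nu=\lambda$, $m'=m$ and $m''=2m$. We always have $\|S\|\le\|S_0\|$. If $u>k$, then at least $u-k$ of the elements removed from $S_0$ come from rows $i\le m-k$, and at least $u-k$ of those added come from rows $i\ge m+k+1$. In that case $\|S\|\le\|S_0\|-(u-k)G$. By \eqref{eq:params} and \eqref{eq:layer}, the right side of \eqref{eq:laplace} has absolute value at most
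\[
\Omega(\lambda)\Big(\sum_{u\le k}B^{5u}+B^{5k}\sum_{u>k}3^{k-u}\Big)\le3B^{5k}\,\Omega(\lambda).
\]
Also $|1-\zeta_r^{\pm1}/y|\ge\sin(\pi/p^r)\ge2/p^r$. Hence
\begin{equation}\label{eq:upper}
\big|s_\lambda(y^{[m]},Z_r^{[m]})\big|\le3B^{5k}\,(p^r/2)^{2m^2}\,\Omega(\lambda).
\end{equation}

\emph{Step 4: the lower bound.} Now let $\nu$ be obtained from $\lambda$ by deleting the $2k$ rows numbered $m-k+1,\dots,m+k$. In the irreducible complex representation with highest weight $\lambda$, the extremal vector of weight $(\nu,\lambda_{m-k+1},\dots,\lambda_{m+k})$ is a highest weight vector for the Levi subgroup $\GL_{3m-2k}\times\GL_1^{2k}$. Therefore
\[
s_\lambda(y^{[m]},1^{[2m]})\ \ge\ y^{\lambda_{m-k+1}+\dots+\lambda_m}\,s_\nu(y^{[m-k]},1^{[2m-k]}).
\]
Apply Step~2 to $\nu$, with $m'=m-k$, $m''=2m-k$ and all $v_j=1$. The term $S=S_0$ equals $\Omega(\nu)$. For the other terms $\|S\|\le\|S_0\|-uG$, so together they have absolute value at most $\Omega(\nu)\sum_{u\ge1}3^{-u}=\Omega(\nu)/2$.

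The number $W(S)$ is unchanged when $S$ is translated. Step~1 therefore gives
\[
y^{\lambda_{m-k+1}+\dots+\lambda_m}\,\Omega(\nu)\ \ge\ B^{-2k}\,\Omega(\lambda).
\]
Finally, $1-1/y\le\tau\le1$ and $m'm''\ge2m^2-3km$, while $\tau^{3km}\ge B^{-k}$ by \eqref{eq:params}. We conclude that
\begin{equation}\label{eq:lower}
s_\lambda(y^{[m]},1^{[2m]})\ \ge\ \tfrac12B^{-3k}\,\tau^{-2m^2}\,\Omega(\lambda).
\end{equation}
The quotient of the right sides of \eqref{eq:upper} and \eqref{eq:lower} is $6B^{8k}4^{-m^2}(p^r\tau)^{2m^2}$. The lemma follows from \eqref{eq:params}.
\end{proof}

\section{Growth of Decomposition Numbers}\label{sec:growth}

\subsection{Combining the moves}
Suppose that we have one pair of level $1$ and $j$ pairs of level $\infty$, and that we may use levels up to $t+1$. We shall make the second move
\[
b(t,j)=\sum_{i=0}^{j}\binom ti
\]
times. These numbers satisfy $b(0,j)=b(t,0)=1$ and $b(t,t)=2^t$, and for $t,j\ge1$,
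\begin{equation}\label{eq:pascal}
b(t,j)=b(t-1,j-1)+b(t-1,j).
\end{equation}

\begin{example}
Take $t=j=2$ and record the levels of the three pairs. The following sequence uses the second move four times:
\begin{align*}
(1,\infty,\infty)&\to(2,2,\infty)\to(2,3,3)\Rightarrow(2,3,\infty)\Rightarrow(2,\infty,\infty)\\
&\to(3,3,\infty)\Rightarrow(3,\infty,\infty)\Rightarrow(\infty,\infty,\infty).
\end{align*}
\end{example}

In general we move the pairs in batches of $m$. The first move then loses at most $Q^m$, while the second gains a factor exponential in $m^2$. This gives an explicit bound for any tilting module whose highest weight has a large gap.

\begin{theorem}\label{thm:tilting}
Let $\mu$ be a partition, let $1\le m\le a\le\ell(\mu)$ and $t,j\ge1$ be integers, and let $K\ge18p^3$. Put $b=b(t,j)$ and $L=1+\log(3+\mu_1/m)$. Suppose that $N\ge\ell(\mu)+2m(j+1)$ and
\begin{equation}\label{eq:gap}
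\mu_a-\mu_{a+1}\ \ge\ 200\,(K\log K)\,p^{t+1}\,m\,\big(b\min(m,L)+L\big).
\end{equation}
Then
\[
\dim T_N(\mu)\ \ge\ \tfrac12\,K^{m^2b}.
\]
\end{theorem}
\begin{proof}
Write $T=T_N(\mu)$, $g=\mu_a-\mu_{a+1}$ and $M=\mu_1+\dots+\mu_a$. Set
\[
\tau=\frac1{Kp^{t+1}},\qquad y=e^\tau,\qquad k=\Big\lfloor\frac m{24L}\Big\rfloor,\qquad R=\frac{(k+1)g}4 ,
\]
and
\[
\gamma=K^{-m^2},\qquad\varepsilon=y^{-R}\dim T .
\]
For levels $r_0,\dots,r_j$ in $\{1,\dots,t+1,\infty\}$, define
\[
\Phi(r_0,\dots,r_j)=y^{-M}\,\ch T\big(y^{[a]},\,1,\dots,1,\,Z_{r_0}^{[m]},\dots,Z_{r_j}^{[m]}\big).
\]
This is non-negative and symmetric in its arguments. Below, $\br$ stands for any list of levels of the appropriate length.

\emph{Step 1: the end points.} The restriction of $T$ to $\GL_{N-2m}\times\GL_2^m$ has a summand with highest weight $\mu$. This summand is $T_{N-2m}(\mu)$, with the factors $\GL_2$ acting trivially. It contributes at least $1$ to $\Phi(\infty,\dots,\infty,1)$, and the other summands contribute non-negative amounts. Together with \eqref{eq:dominance}, this gives
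\begin{equation}\label{eq:ends}
\Phi(1,\infty,\dots,\infty)\ge1\qquad\text{and}\qquad\Phi(\infty,\dots,\infty)\le\dim T .
\end{equation}

\emph{Step 2: the first move.} For $r\le t$, applying Theorem~\ref{thm:doubling} $m$ times gives
\begin{equation}\label{eq:move1}
\Phi(r,\infty,\br)\le Q^m\,\Phi(r+1,r+1,\br).
\end{equation}

\emph{Step 3: the second move.} We claim that, for $r\le t+1$,
\begin{equation}\label{eq:move2}
\Phi(r,\br)\le Q^{-m}\gamma\,\Phi(\infty,\br)+\varepsilon .
\end{equation}
Let $\GL_{3m}$ act on $m$ of the $a$ coordinates that carry $y$, together with the $2m$ coordinates of the first batch. Sort the summands in the proof of Lemma~\ref{lem:positive} by their total degree $d$ in the other $a-m$ coordinates that carry $y$, and expand them in Schur polynomials. This gives
\[
\Phi(r,\br)=\sum_{\lambda,d}c_{\lambda,d}\;y^{d-M}\,s_\lambda(y^{[m]},Z_r^{[m]}),
\]
with coefficients $c_{\lambda,d}\ge0$ that do not depend on $r$ or $y$. The formula also holds for $r=\infty$. Moreover $\sum c_{\lambda,d}\,s_\lambda(1^{[3m]})\le\dim T$, since this sum is a value of $\ch T$ at numbers of modulus one.

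If $c_{\lambda,d}\ne0$, then $T$ has a weight with entries $\lambda$ in the $3m$ chosen coordinates and with sum $d$ in those $a-m$ others. In particular $\lambda_1\le\mu_1$. Call such a term \emph{deep} if
\[
d+\lambda_1+\dots+\lambda_m\le M-R .
\]
Since $|s_\lambda(y^{[m]},Z_r^{[m]})|\le y^{\lambda_1+\dots+\lambda_m}s_\lambda(1^{[3m]})$, the deep terms contribute at most $\varepsilon$ in total.

Consider a term that is not deep. By \eqref{eq:dominance}, applied to $a-k-1$ and to $a+k+1$ entries,
\begin{align*}
d+\lambda_1+\dots+\lambda_{m-k-1}&\le M-(k+1)\mu_a,\\
d+\lambda_1+\dots+\lambda_{m+k+1}&\le M+(k+1)\mu_{a+1}.
\end{align*}
Comparing these with $d+\lambda_1+\dots+\lambda_m>M-R$ gives
\[
\lambda_{m-k}>\mu_a-g/4\qquad\text{and}\qquad\lambda_{m+k+1}<\mu_{a+1}+g/4 .
\]
Hence $\tau(\lambda_{m-k}-\lambda_{m+k+1})>\tau g/2\ge16mL$, by \eqref{eq:gap}. So Lemma~\ref{lem:gain} applies with $H=3+\mu_1/m$. Since $K\ge6Q$, its constant satisfies
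\[
6(p^r\tau)^{2m^2}\le6K^{-2m^2}\le Q^{-m}\gamma .
\]
Every term of $\Phi(\infty,\br)$ is non-negative, so summing over the terms that are not deep proves \eqref{eq:move2}.

\emph{Step 4: iteration.} We show by induction on $u\ge0$ that, for $0\le i\le j$ and $r+u\le t+1$,
\begin{equation}\label{eq:iterate}
\Phi(r,\infty^{[i]},\br)\ \le\ Q^{-m}\gamma^{b(u,i)}\,\Phi(\infty^{[i+1]},\br)+(2Q^m)^u\varepsilon .
\end{equation}
If $u=0$ or $i=0$, this follows from \eqref{eq:move2}. Otherwise put $\varepsilon'=(2Q^m)^{u-1}\varepsilon$. Apply \eqref{eq:move1}, and then the inductive hypothesis to each of the two new batches in turn:
\begin{align*}
\Phi(r,\infty^{[i]},\br)
&\le Q^m\,\Phi(r+1,\infty^{[i-1]},r+1,\br)\\
&\le\gamma^{b(u-1,i-1)}\,\Phi(r+1,\infty^{[i]},\br)+Q^m\varepsilon'\\
&\le Q^{-m}\gamma^{b(u-1,i-1)+b(u-1,i)}\,\Phi(\infty^{[i+1]},\br)+(1+Q^m)\varepsilon' .
\end{align*}
By \eqref{eq:pascal}, this proves \eqref{eq:iterate}.

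\emph{Step 5: conclusion.} Take $r=1$, $u=t$ and $i=j$. Using \eqref{eq:ends} and $2Q^m\le K^m$, we find
\begin{equation}\label{eq:final}
1\ \le\ \big(K^{-m^2b}+K^{mt}e^{-\tau R}\big)\dim T .
\end{equation}
We have $(k+1)\min(m,L)\ge m/24$, so \eqref{eq:gap} gives
\[
\tau R\ \ge\ 50\,(\log K)\,m\,b\,(k+1)\min(m,L)\ \ge\ 2m^2b\log K .
\]
Also $b>t$, because $j\ge1$. The second term in the bracket of \eqref{eq:final} is therefore at most the first, and the theorem follows.
\end{proof}

\subsection{The main theorems}
Recall that $\delta=\log2/\log2p$, so that $2^t=\big((2p)^t\big)^\delta$. The exponent arises because $2^t$ gains at level $t+1$ need a gap of order $(2p)^t$.

\begin{theorem}\label{thm:column}
Fix a prime $p$ and an integer $s\ge1$. There is a constant $c>0$ such that the following holds for all sufficiently large $n$. For every $p$-regular partition $\mu$ of $n$ with at most $s$ rows, there is a partition $\lambda$ of $n$ with at most $2\log_{2p}n$ rows such that
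\[
[S^\lambda:D^\mu]\ \ge\ \exp(c\,n^\delta).
\]
In particular, in characteristic two the trivial module occurs at least $\exp(c\sqrt n)$ times in some Specht module with at most $\log_2n$ rows.
\end{theorem}
\begin{proof}
As $\mu_1\ge n/s$, there is an $a\le\ell(\mu)$ with $\mu_a-\mu_{a+1}\ge n/s^2$. In Theorem~\ref{thm:tilting} take
\[
m=1,\qquad K=18p^3,\qquad j=t=\lfloor\log_{2p}n\rfloor-t_0,\qquad N=s+2t+2,
\]
where $t_0$ is a constant. Then $b=2^t$, $L=O(\log n)$ and $p^t\le n^{1-\delta}$. The right side of \eqref{eq:gap} is at most $C(2p)^{-t_0}n+o(n)$, where $C$ depends only on $p$. Choose $t_0$, depending on $p$ and $s$, so that $C(2p)^{-t_0}<1/s^2$ and $2t_0\ge s+2$.

Then $N\le2\log_{2p}n$, and \eqref{eq:gap} holds for large $n$. Hence
\[
\log\dim T_N(\mu)\ \ge\ 2^t\ \ge\ 2^{-t_0-1}n^\delta .
\]
The term subtracted in Lemma~\ref{lem:convert} is $O(\log^3n)$, and the result follows.
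\end{proof}

\begin{theorem}\label{thm:rows}
For each prime $p$ there are constants $c>0$ and $x_0$ with the following property. Let $n$ and $N$ be positive integers and put $x=n/N^2$. If $x\ge x_0$ and $N\ge2\log_{2p}x+3$, then
\[
\log d_p(n,N)\ \ge\ c\,N^2\,\frac{x^\delta}{(\log x)^2}.
\]
\end{theorem}
\begin{proof}
In Theorem~\ref{thm:tilting} take
\[
K=18p^3,\qquad j=t=\lfloor\log_{2p}x\rfloor,\qquad a=m=\Big\lfloor\frac N{2t+3}\Big\rfloor .
\]
The hypothesis on $N$ gives $m\ge1$, and so $m\ge N/(4t+6)$. Thus
\[
(2t+3)^2x\ \le\ n/m^2\ \le\ (4t+6)^2x .
\]
Split $n-\binom m2$ into $m$ parts that differ by at most one, and add $(m-1,\dots,1,0)$ to obtain a partition $\mu$ of $n$. Its parts are distinct, so it is $p$-regular. They lie within $m$ of $n/m$, and hence between $n/2m$ and $2n/m$ if $x_0\ge2$. Also $\ell(\mu)+2m(j+1)=m(2t+3)\le N$.

It follows that $L=O(\log x)$ and
\[
\mu_m-\mu_{m+1}=\mu_m\ \ge\ \tfrac12(2t+3)^2\,x\,m .
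\]
As $b=2^t$ and $(2p)^t\le x$, the right side of \eqref{eq:gap} is $O(xm\log x)$, with a constant depending only on $p$. Since $t>\log_{2p}x-1$, condition \eqref{eq:gap} holds once $x_0$ is large enough. Using $2^t\ge x^\delta/2$, we obtain
\[
\log\dim T_N(\mu)\ \ge\ m^2\,2^t\ \ge\ \frac{N^2x^\delta}{2(4t+6)^2}.
\]
Lemma~\ref{lem:convert} subtracts $N^2\log(e(1+x))$. After increasing $x_0$, this is at most half of the last expression.
\end{proof}

\begin{example}
Fix $0<\alpha<1/2$ and let $N=\lfloor n^\alpha\rfloor$. The Schur algebra has dimension $\exp(n^{2\alpha+o(1)})$, whereas
\[
d_p(n,N)\ \ge\ \exp\big(n^{2\alpha+\delta(1-2\alpha)-o(1)}\big).
\]
For $p=2$ the right side is $\exp(n^{1/2+\alpha-o(1)})$. For every $p$, no fixed power of the dimension of the Schur algebra bounds $d_p(n,N)$.
\end{example}

Theorem~\ref{thm:tilting} also applies when there are fewer than logarithmically many rows.

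\begin{corollary}
Let $n$ be sufficiently large in terms of $p$, and put $t=\lfloor\frac14\log_pn\rfloor$. For every $j\ge1$ there is a partition $\lambda$ of $n$ with at most $2j+3$ rows such that
\[
\log\,[S^\lambda:D^{(n)}]\ \ge\ \Big(\tfrac14\,b(t,j)-2(2j+3)^2\Big)\log n .
\]
\end{corollary}
\begin{proof}
Take $\mu=(n)$, $a=m=1$ and $K=n^{1/4}$. Since $b\le2^t\le n^{1/4}$, the right side of \eqref{eq:gap} is $O(n^{3/4}\log n)$, uniformly in $j$. Apply Theorem~\ref{thm:tilting} and Lemma~\ref{lem:convert} with $N=2j+3$.
\end{proof}

Note that $b(t,j)\ge2^{\min(t,j)}$. So for every $\epsilon>0$, partitions with at most $\epsilon\log n$ rows already give multiplicities $\exp(n^{\epsilon'})$ for some $\epsilon'>0$.

\section{Blocks of a Given Weight}\label{sec:weight}

One may also measure decomposition numbers against the weight of their block. Let $m_p(w)$ be the largest decomposition number in any $p$-block of weight at most $w$ of any symmetric group. Scopes~\cite{Sc} proved that this is finite, by comparing blocks related by a simple reflection. Counting the cost of each such comparison gives an upper bound close to the lower bound from Theorem~\ref{thm:rows}.

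We use the following facts, for which see~\cite{Kl}. The blocks of all symmetric groups are labelled by the weights $\nu$ of the basic representation $V(\Lambda_0)$ of $\widehat{\mathfrak{sl}}_p$. The $p$-weight of the block $\nu$ is $\frac12\big((\Lambda_0,\Lambda_0)-(\nu,\nu)\big)$. The only dominant $\nu$ of $p$-weight $w$ labels the principal block of $\mathfrak S_{pw}$, and differs from $\Lambda_0$ by a multiple of the null root. The divided power $e_i^{(k)}$ of $i$-restriction is an exact functor from the block $\nu$ to the block $\nu+k\alpha_i$. It sends $[S^\lambda]$ to the sum of the classes obtained by removing $k$ removable $i$-nodes from $\lambda$. If $\langle\nu,\alpha_i^\vee\rangle=-k<0$, it kills no simple module in the block $\nu$.

\begin{theorem}\label{thm:weight}
For each prime $p$ there are constants $c,C>0$ such that, for all sufficiently large $w$,
\[
c\,w\ \le\ \log m_p(w)\ \le\ C\,w\,(\log w)^2 .
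\]
The same bounds, with different constants, hold for the largest Cartan invariant in these blocks.
\end{theorem}
\begin{proof}
For the lower bound, apply Theorem~\ref{thm:rows} with $n=pw$ and $N=\lfloor\sqrt{n/x_0}\rfloor$.

For the upper bound, let $m(\nu)$ be the largest decomposition number in a block $\nu$ of $p$-weight $w$. Suppose that $\langle\nu,\alpha_i^\vee\rangle=-k<0$. Let $\lambda$ lie in this block and have $j$ addable $i$-nodes, and hence $k+j$ removable ones. Removing all of the latter leaves a partition of $p$-weight $w-j(k+j)$, so $j\le\lfloor w/k\rfloor$. Thus $[e_i^{(k)}S^\lambda]$ is a sum of
\[
\binom{k+j}{j}\le(k+1)^{\lfloor w/k\rfloor}
\]
Specht classes in the block $s_i\nu$. If $D$ is simple in the block $\nu$, choose a composition factor $D'$ of $e_i^{(k)}D$. Exactness gives $[S^\lambda:D]\le[e_i^{(k)}S^\lambda:D']$. Therefore
\begin{equation}\label{eq:scopes}
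m(\nu)\le(k+1)^{\lfloor w/k\rfloor}\,m(s_i\nu).
\end{equation}

Repeat this until a dominant weight $\nu_0$ is reached. Reading the steps backwards, write $\nu_h=s_{i_h}\nu_{h-1}$. The value of $k$ at step $h$ is
\[
k_h=\langle\nu_0,\beta_h^\vee\rangle=\langle\Lambda_0,\beta_h^\vee\rangle,
\qquad\text{where }\beta_h=s_{i_1}\cdots s_{i_{h-1}}\alpha_{i_h}.
\]
Since $k_h>0$, each $\beta_h$ is a positive root. So the word $s_{i_1}s_{i_2}\cdots$ is reduced and the $\beta_h$ are distinct. For each $k\ge1$, exactly $p(p-1)$ real roots $\beta$ satisfy $\langle\Lambda_0,\beta^\vee\rangle=k$. Combining \eqref{eq:scopes} with the trivial bound $m(\nu_0)\le(pw)!$ gives
\[
\log m(\nu)\ \le\ \log\,(pw)!+p(p-1)\,w\sum_{k=1}^{w}\frac{\log(k+1)}k .
\]
The right side increases with $w$ and is $O(w\log^2w)$.

Finally, a block of weight $w$ contains at most $(2p)^w$ Specht modules. Its largest Cartan invariant therefore lies between $m(\nu)^2$ and $(2p)^w\,m(\nu)^2$.
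\end{proof}

\begin{remark}
The defect group $P$ of a block of weight $w$ has order at least $p^w$. So, for fixed $p$ and large $|P|$, the Cartan invariants of symmetric groups are at most $|P|^{C(\log\log|P|)^2}$. We do not know whether a fixed power of $|P|$ suffices. We also do not know whether $d_p(n,n)$ is at most exponential in $n$.
\end{remark}

\end{document}
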